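\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Fields with strongly complete absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields $F$ for which every subgroup of finite index of the absolute Galois group $G_F$ is open:
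this happens exactly when each Sylow subgroup of $G_F$ lies in a finitely generated closed subgroup.
This converse of the Nikolov--Segal theorem answers Segal's question on power subgroups
for all absolute Galois groups, and hence for all projective profinite groups.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper compares three finiteness conditions on a profinite group $G$:
\begin{enumerate}
\item[$\mathrm{(C1)}$] Every subgroup of finite index in $G$ is open ({\em $G$ is strongly complete}).
\item[$\mathrm{(C2)}$] For every $q\in\mathbb{N}$, the subgroup $G^q$ generated abstractly by the $q$-th powers is open ({\em $G$ is power-open}).
\item[$\mathrm{(C3)}$] For every prime $p$, some (topologically) finitely generated closed subgroup of $G$ contains a Sylow $p$-subgroup of $G$.
\end{enumerate}
Answering a question of Serre, Nikolov and Segal \cite{NS1,NS2} proved that finitely generated profinite groups satisfy $\mathrm{(C1)}$ and $\mathrm{(C2)}$.
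The implications $\mathrm{(C3)}\Rightarrow\mathrm{(C2)}\Rightarrow\mathrm{(C1)}$ follow easily from their theorem, see Proposition \ref{prop:easy}.

Much less is known about what $\mathrm{(C1)}$ implies.
Smith and Wilson \cite{SW} characterized it by the openness of certain verbal subgroups.
A strongly complete group is {\em small}, that is, it has finitely many open subgroups of each index,
but a small group need not be strongly complete \cite[\S6]{Nikolov}.
Segal \cite[Question 1]{Segal} asks whether $\mathrm{(C1)}$ implies $\mathrm{(C2)}$.
Beyond the finitely generated case, he gives a positive answer for pronilpotent groups and,
using results of Nikolov and Wilson, for groups without abelian composition factors.
Condition $\mathrm{(C3)}$ certainly does not follow from $\mathrm{(C1)}$ in general, see Remark \ref{rem:sharp}.

We settle the problem of describing the strongly complete groups among absolute Galois groups,
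with no assumption on the field:

\begin{Theorem}\label{thm:main}
For the absolute Galois group $G_F$ of any field $F$, the conditions $\mathrm{(C1)}$, $\mathrm{(C2)}$ and $\mathrm{(C3)}$ are equivalent.
Thus all subgroups of finite index in $G_F$ are open if and only if, for every prime $p$,
some separable algebraic extension of $F$ of (supernatural) degree prime to $p$ has a finitely generated absolute Galois group.
\end{Theorem}

\begin{Corollary}\label{cor:projective}
The conditions $\mathrm{(C1)}$, $\mathrm{(C2)}$ and $\mathrm{(C3)}$ are equivalent for projective profinite groups.
\end{Corollary}

\noindent
In particular, Segal's question has a positive answer in these two classes.
We do not answer it for arbitrary profinite groups.

The proof separates the field theory from the group theory.
In Section \ref{sec:fields} we use rigid elements and valuations to show that the groups $E^\times/(E^\times)^p$ grow very fast along Kummer extensions.
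In Section \ref{sec:groups} we show that such growth is compatible with $\mathrm{(C1)}$ only if $\mathrm{(C3)}$ holds,
by an estimate of Haar measures and the theory of crown-based powers.
Like the Nikolov--Segal theorem, this depends on the classification of finite simple groups.
Section \ref{sec:proof} completes the proof and gives examples,
among them a field whose absolute Galois group is small but not strongly complete.
The final section applies the method to Galois groups with restricted ramification.

\section{Reduction to a single prime}
\label{sec:easy}

\noindent
Let $G$ be a profinite group.
We write $G'$ for its abstract commutator subgroup, $G^{(r)}$ for its $r$-th Cartesian power,
and $d(G)$ for its minimal number of topological generators.
For a prime $p$, let $C_p$ be the cyclic group of order $p$, let $\Phi_p(G)$ be the closure of $G'G^p$, and put
$$
 d_p(G)=\dim_{\F_p}G/\Phi_p(G)\in\{0,1,2,\dots,\infty\}.
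$$
The only consequence of strong completeness that we will use is the following:
\begin{enumerate}
\item[$\mathrm{(C0)}$] For every prime $p$ and every open subgroup $U$ of $G$, the subgroup $U'U^p$ is open.
\end{enumerate}

\begin{Fact}[Nikolov--Segal \cite{NS2}]\label{fact:NS}
Every finitely generated profinite group satisfies $\mathrm{(C2)}$.
\end{Fact}

\begin{Proposition}\label{prop:easy}
For every profinite group $G$ we have
$$
 \mathrm{(C3)}\;\Longrightarrow\;\mathrm{(C2)}\;\Longrightarrow\;\mathrm{(C1)}\;\Longrightarrow\;\mathrm{(C0)}.
$$
\end{Proposition}

\begin{proof}
Assume $\mathrm{(C3)}$ and let $q\in\mathbb{N}$.
For each prime $p\mid q$ let $\Lambda_p$ be a finitely generated closed subgroup containing a Sylow $p$-subgroup.
By Fact \ref{fact:NS} there is an open normal subgroup $U$ of $G$ with $U\cap\Lambda_p\subseteq\Lambda_p^q$ for all $p\mid q$.
Let $g\in U$. Inside the procyclic group generated by $g$ we can write $g=h^q\prod_{p\mid q}g_p$, where $g_p$ generates a pro-$p$ group.
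Some conjugate of $g_p$ lies in $U\cap\Lambda_p$, so $g_p\in G^q$.
Hence $U\subseteq G^q$, which proves $\mathrm{(C2)}$.

A subgroup of index $n$ contains $G^{n!}$, so $\mathrm{(C2)}$ implies $\mathrm{(C1)}$.

Finally, assume $\mathrm{(C1)}$ and let $U$ be an open subgroup.
The group $U'U^p$ is the intersection of the normal subgroups of index $p$ in $U$, so it is closed,
and $U/U'U^p\cong\prod_{i\in I}C_p$ for some set $I$.
If $I$ were infinite, the dense subgroup $\bigoplus_{i\in I}C_p$ would lie in a subgroup of index $p$, which could not be open.
So $U'U^p$ is open.
\end{proof}

It remains to derive $\mathrm{(C3)}$ from $\mathrm{(C0)}$ for absolute Galois groups, and this can be done one prime at a time.
{\em Until the end of Section \ref{sec:groups} we fix a prime $p$.}
We next formulate the property of absolute Galois groups that makes the argument work.

\begin{Definition}\label{def:growth}
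For a finite group $L$ and a finite $\F_p[L]$-module $V$, let $b(V,L)$ be the number of $\psi\in V^*=\Hom(V,\F_p)$
that are zero or are fixed by a nontrivial element of $L$.
For an integer $c\geq0$ we consider the following conditions on $G$:
\begin{enumerate}
\item[$\mathrm{(R}_c\mathrm{)}$] For every open subgroup $T$ of $G$ and every continuous epimorphism $\varphi:T\rightarrow V\rtimes L$, with $V$ and $L$ as above,
$$
 d_p(\varphi^{-1}(L))\geq\frac{p^{-c}|V|-b(V,L)}{|L|}.
$$
\item[$\mathrm{(R}_c^0\mathrm{)}$] If $S\lhd T$ are open subgroups of $G$ and $T/S$ is elementary abelian of order $p^n$, then $d_p(S)\geq p^{n-c}-1$.
\end{enumerate}
\end{Definition}

Note that $\mathrm{(R}_c^0\mathrm{)}$ is the case $L=1$ of $\mathrm{(R}_c\mathrm{)}$.

\section{Counting power classes}
\label{sec:fields}

\noindent
For a field $E$ put $J(E)=E^\times/(E^\times)^p$ and $j(E)=\dim_{\F_p}J(E)$.
Throughout this section,
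{\em $F$ is a field of characteristic zero that contains a primitive $2p$-th root of unity,
and $j(E)<\infty$ for every finite extension $E$ of $F$.}
The letters $E$ and $M$ denote finite extensions of $F$.
Thus $-1\in(E^\times)^p$, and $d_p(G_E)=j(E)$ by Kummer theory.
Our aim is to prove $\mathrm{(R}_c\mathrm{)}$ for $G_F$.

We use the same notation for an element of $E^\times$ and its class in $J(E)$.
Recall that the cup product gives a bilinear symbol $(a,b)\in H^2(G_E,\F_p)$ on $J(E)$,
and that $(a,b)=0$ if and only if $b$ is a norm from $E(\sqrt[p]{a})$, see \cite[Ch.~XIV \S2]{Serre}.
In our situation $(a,a)=(a,-1)=0$.

\begin{Definition}
A nontrivial class $a\in J(E)$ is {\em rigid} if $(a,b)=0$ holds only for $b\in\langle a\rangle$.
\end{Definition}

Rigid elements are the standard tool for detecting valuations, see \cite{AEJ,Ware,HJ,Koenigsmann}.
The next lemma is of a type familiar from that theory.

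\begin{Lemma}\label{lem:cyclic}
Let $a\in J(E)$ be nontrivial, let $M=E(\alpha)$ with $\alpha^p=a$, and let $I$ be the image of $J(E)$ in $J(M)$.
Then $j(M)\geq j(E)$, with equality if and only if $a$ is rigid.
If $a$ is rigid, then $J(M)=I\times\langle\alpha\rangle$ and every class in $J(M)\smallsetminus I$ is rigid.
\end{Lemma}

\begin{proof}
By Kummer theory, $\dim I=j(E)-1$.
The norm $N:J(M)\rightarrow J(E)$ is trivial on $I$ and maps $\alpha$ to $a$.
Therefore
$$
 j(M)\geq j(E)-1+\dim N(J(M))\geq j(E),
$$
and the last inequality is strict if $a$ is not rigid.

Assume now that $a$ is rigid, and let $\sigma$ generate $\Gal(M/E)$.
Every $x\in M^\times$ has the same norm as $\alpha^it$ for some $i\in\Z$ and $t\in E^\times$,
so $x=\alpha^it\,\sigma(y)/y$ for some $y\in M^\times$, by Hilbert's Theorem 90.
The subgroup $I\times\langle\alpha\rangle$ of $J(M)$ is $\sigma$-stable, and we have shown that $\sigma-1$ is surjective on the quotient.
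As $(\sigma-1)^p=0$ on $J(M)$, this quotient is trivial. In particular $j(M)=j(E)$.

Finally, let $x\in J(M)\smallsetminus I$ and $y\in J(M)$ satisfy $(x,y)=0$. We want to show that $y\in\langle x\rangle$.
After multiplying $y$ by a power of $x$, we can assume that $y$ is the class of some $b\in E^\times$.
By the projection formula,
$$
 0={\rm cor}_{M/E}(x,b)=(N(x),b).
$$
Since $N(x)$ generates $\langle a\rangle$, it follows that $b\in\langle a\rangle$ in $J(E)$. So $y$ is trivial in $J(M)$.
\end{proof}

To compare different subfields of a Galois extension it is convenient to replace $J(E)$ by a vector space in characteristic zero. Let
$$
 Y(E)=\Hom(E^\times,\Z_p)\otimes_{\Z_p}\overline{\Q}_p.
$$

\begin{Lemma}\label{lem:Y}
There is $\delta\in\{0,1\}$ with $\dim Y(E)=j(E)-\delta$ for all $E$.
If $M/E$ is Galois with group $\Delta$, then $Y(M)^\Delta\cong Y(E)$.
\end{Lemma}

\begin{proof}
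Let $A$ be the quotient of $E^\times$ by its torsion subgroup, written additively.
As $A$ is torsion-free, $\varprojlim A/p^nA$ is a free $\Z_p$-module of rank $\dim A/pA$,
and hence so is $\Hom(E^\times,\Z_p)=\Hom(A,\Z_p)$.
We have $\dim A/pA=j(E)$ if $E$ contains the group $\mu_{p^\infty}$ of all $p$-power roots of unity, and $\dim A/pA=j(E)-1$ otherwise.
Which case occurs does not depend on $E$, since $\Gal(F(\mu_{p^\infty})/F)$ embeds into $1+2p\Z_p\cong\Z_p$ and so is trivial or infinite.

Restriction to $E^\times$ and composition with the norm give maps $Y(M)^\Delta\rightarrow Y(E)$ and $Y(E)\rightarrow Y(M)^\Delta$.
Both composites are multiplication by $|\Delta|$, which proves the second claim.
\end{proof}

We need the construction of valuations due to Arason, Elman, Hwang, Jacob and Ware,
in the form given by Efrat \cite[Thm.~4.1]{Efrat99}:

\begin{Fact}\label{fact:valuation}
Let $M$ be a field of characteristic different from $p$, and let $H\leq M^\times$ be a subgroup containing $-1$ and $(M^\times)^p$.
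Assume that the symbol $\{x,y\}\in K_2(M)$ is nonzero
\begin{enumerate}
\item whenever $x\in M^\times\smallsetminus H$ and $y\in H\smallsetminus(M^\times)^p$, and
\item whenever $x$ and $y$ are $\F_p$-linearly independent in $M^\times/H$.
\end{enumerate}
Then $M$ has a valuation whose value group $\Gamma$ satisfies $\dim\Gamma/p\Gamma\geq\dim(M^\times/H)-1$.
\end{Fact}

The point of the following bound is that it does not depend on $E$.

\begin{Lemma}\label{lem:rigidspace}
If $A$ is a subspace of $J(E)$ all of whose nontrivial elements are rigid, then $\dim A\leq j(F)+1$.
\end{Lemma}

\begin{proof}
Let $a_1,\dots,a_m$ be a basis of $A$, let $M=E(\alpha_1,\dots,\alpha_m)$ with $\alpha_i^p=a_i$, and let $\Delta=\Gal(M/E)$.
If $\Delta_0\leq\Delta$ has index $p$, then $Y(M)^{\Delta_0}=Y(M)^\Delta$ by Lemmas \ref{lem:cyclic} and \ref{lem:Y}.
So no nontrivial character of $\Delta$ occurs in $Y(M)$.
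By Lemma \ref{lem:Y} again, $j$ is constant on the fields between $E$ and $M$.
Hence every extension of degree $p$ between two such fields is obtained from a rigid class.

Let $I$ be the image of $J(E)$ in $J(M)$. It has dimension $j(E)-m=j(M)-m$.
Repeated use of Lemma \ref{lem:cyclic} shows that $\alpha_1,\dots,\alpha_m$ span $J(M)/I$, so they form a basis of it.
In the same way, if $E_i=E(\alpha_k:k\neq i)$, then the image of $J(E_i)$ in $J(M)$ is spanned by $I$ and the $\alpha_k$ with $k\neq i$.
Thus every $x\in J(M)\smallsetminus I$ lies outside the image of some $J(E_i)$,
and is rigid by Lemma \ref{lem:cyclic} applied to $M/E_i$.

Since $(x,y)$ factors through $K_2(M)$, Fact \ref{fact:valuation} applies to $H=E^\times(M^\times)^p$.
We get a valuation on $M$ whose value group $\Gamma$ satisfies $\dim\Gamma/p\Gamma\geq m-1$.
The value group $\Gamma_0$ of its restriction to $F$ has finite index in the torsion-free group $\Gamma$,
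so the snake lemma gives $|\Gamma/p\Gamma|=|\Gamma_0/p\Gamma_0|$.
As $\Gamma_0/p\Gamma_0$ is a quotient of $J(F)$, we conclude that $m-1\leq j(F)$.
\end{proof}

\begin{Proposition}\label{prop:growth}
The group $G_F$ satisfies $\mathrm{(R}_c\mathrm{)}$ with $c=j(F)+2$.
\end{Proposition}

\begin{proof}
Let $\varphi:T\rightarrow V\rtimes L$ be as in Definition \ref{def:growth}, and let $n=\dim V$.
Since $b(V,L)\geq1$, there is nothing to prove if $n<c$, so assume that $n\geq c$.
Let $M$ be the fixed field of $\ker\varphi$ and let $E=M^V$.
Kummer theory identifies $V^*$ with a subspace of $J(E)$, compatibly with the action of $L$.
Let $B\subseteq V^*$ be the set of nonzero elements that are not rigid. It is stable under $L$.

By Lemma \ref{lem:rigidspace}, $B$ meets every $c$-dimensional subspace of $V^*$.
A given nonzero vector lies in a proportion $(p^c-1)/(p^n-1)$ of these subspaces, so
$$
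 |B|\geq\frac{p^n-1}{p^c-1}\geq p^{-c}|V|.
$$

Fix a primitive $p$-th root of unity $\zeta\in\overline{\Q}_p$, and write $Y(M)=\bigoplus_{\psi\in V^*}Y_\psi$,
where $v\in V$ acts on $Y_\psi$ as $\zeta^{\psi(v)}$.
Let $\psi\in B$. Lemmas \ref{lem:cyclic} and \ref{lem:Y} give $Y(M)^{\ker\psi}\neq Y(M)^V$,
so some nontrivial character of $V/\ker\psi\cong C_p$ occurs in $Y(M)$.
The representation $Y(M)$ is defined over $\Q_p$, and all nontrivial characters of $C_p$ are conjugate over $\Q_p$.
Hence $Y_\psi\neq0$.

The group $L$ permutes the $Y_\psi$ according to its action on $V^*$.
If $\psi\in B$ has trivial stabilizer and $0\neq y\in Y_\psi$, then $\sum_{l\in L}ly$ is a nonzero element of $Y(M)^L$,
and elements obtained from different orbits are linearly independent. Therefore
$$
 d_p(\varphi^{-1}(L))=j(M^L)\geq\dim Y(M)^L\geq\frac{|B|-b(V,L)}{|L|},
$$
and the claim follows.
\end{proof}

\section{Constructing finitely generated subgroups}
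\label{sec:groups}

\noindent
This section is purely group-theoretic.
We first find a finitely generated subgroup $\Lambda$ that is large from the point of view of the prime $p$,
and then enlarge it until it contains a Sylow $p$-subgroup.
In the first step we bound the set of values of a word by running through the subgroups in which its arguments can lie.
Nikolov used this principle to construct words of infinite width, see \cite[Lemma~1]{Segal}.

\begin{Lemma}\label{lem:generic}
Let $G$ be a profinite group that satisfies $\mathrm{(R}_c^0\mathrm{)}$ and in which $G'G^p$ is open.
Then there are a finitely generated closed subgroup $\Lambda$ and $D\in\mathbb{N}$ such that $d_p(S)<D$ for every open subgroup $S$ containing $\Lambda$.
\end{Lemma}

\begin{proof}
The group $G'G^p$ is the union of the compact sets of values of the words $\prod_{i=1}^k[x_i,y_i]z_i^p$, $k\in\mathbb{N}$.
So for one of these words $w$, in $r=3k$ variables, the set $w(G^{(r)})$ has positive Haar measure.
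Choose $D>r$ such that
$$
 p^{n-r-c}-1\geq(r+2)n\quad\mbox{ for all }n\geq D.
$$

Let $S$ be an open subgroup with $d_p(S)\geq n\geq D$, and choose an open $N\lhd S$ with $S/N$ elementary abelian of order $p^n$.
Every $r$-tuple from $S$ lies in a subgroup $S_1$ with $N\leq S_1\leq S$ and $(S_1:N)=p^r$.
There are at most $p^{rn}$ such subgroups, and each of them satisfies $d_p(S_1)\geq(r+2)n$, by $\mathrm{(R}_c^0\mathrm{)}$.

Now let $S$ be any open subgroup with $d_p(S)\geq D$, and iterate this step with $n_i=(r+2)^iD$.
For every $i$ we obtain a covering of $S^{(r)}$ by at most
$$
 p^{r(n_0+\dots+n_{i-1})}\leq p^{rn_i/(r+1)}
$$
sets of the form $U^{(r)}$, where $U$ is an open subgroup with $d_p(U)\geq n_i$.
Each set $w(U^{(r)})$ is contained in $\Phi_p(U)$, which has measure at most $p^{-n_i}$.
Hence $w(S^{(r)})$ has measure at most $p^{-n_i/(r+1)}$ for every $i$, so it is a null set.

It follows that $G^{(r)}$ is not a union of finitely many of the open sets $S^{(r)}$ with $d_p(S)\geq D$.
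By compactness, some tuple lies in none of these sets. Let $\Lambda$ be the closed subgroup that it generates.
\end{proof}

\begin{Lemma}\label{lem:linear}
In the situation of Lemma \ref{lem:generic}, assume in addition that $G$ satisfies $\mathrm{(R}_c\mathrm{)}$
and that $d_p(U)<\infty$ for all open subgroups $U$.
Then there is $C\in\mathbb{N}$ such that
$$
 d_p(K)\leq C\cdot(\Lambda K:K)
$$
for every open subgroup $K$ that is normalized by $\Lambda$.
\end{Lemma}

\begin{proof}
Let $\Lambda$ be generated by $r\geq1$ elements, and put $t=D+c+2$.
The group $K_1=(\Lambda\cap K)\Phi_p(K)$ is open and normal in $T=\Lambda K$, and
$$
 T/K_1=V\rtimes L,\quad\mbox{ where }V=K/K_1\mbox{ and }L=\Lambda K_1/K_1\cong T/K.
$$
We claim that the $\F_p[L]$-module $V$ is generated by $t$ elements.

Suppose that it is not. Then neither is one of the isotypic components $W^k$ of its largest semisimple quotient.
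Let $\F_q=\End_L(W)$ and $e=\dim_{\F_q}W$.
Since $W^e$ is a cyclic module, we have $k>te$.
So if $\bar{L}\leq{\rm GL}_e(\F_q)$ denotes the image of $L$,
there is an epimorphism $\varphi:T\rightarrow W^{te}\rtimes\bar{L}$ with $\varphi(\Lambda)=\bar{L}$.
An element of $(W^*)^{te}$ whose components span $W^*$ over $\F_q$ is nonzero and has trivial stabilizer in $\bar{L}$.
As $W^*$ has fewer than $q^e$ hyperplanes,
$$
 b(W^{te},\bar{L})\leq q^e\cdot q^{(e-1)te}=q^{te^2-(t-1)e}\leq q^{te^2-c-1}.
$$
On the other hand, $p^{-c}|W^{te}|\geq q^{te^2-c}$ and $|\bar{L}|\leq q^{e^2}$. Thus $\mathrm{(R}_c\mathrm{)}$ gives
$$
 d_p(\varphi^{-1}(\bar{L}))\geq q^{(t-1)e^2-c-1}\geq 2^{t-c-2}=2^D.
$$
Since $\varphi^{-1}(\bar{L})$ is open and contains $\Lambda$, this is a contradiction, and the claim is proven.

Consequently $\dim V\leq t|L|$. By Schreier's inequality, $d(\Lambda\cap K)\leq r|L|$.
Hence $d_p(K)\leq(r+t)|L|$, and we can take $C=r+t$.
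\end{proof}

For the second step we need the structure of finite groups with many generators.
If $L$ is a finite group with a unique minimal normal subgroup $N$, its {\em crown-based powers} are the groups
$$
 L_k=\{(l_1,\dots,l_k)\in L^{(k)}: l_1N=\dots=l_kN\}.
$$
If $N$ is abelian, we let $e$ denote the dimension of $N$ over the field $\End_L(N)$.

\begin{Fact}\label{fact:crown}
Every finite group $R$ with $d=d(R)\geq3$ has a crown-based power $L_k$ as a quotient such that either
\begin{enumerate}
\item[$\mathrm{(a)}$] $N$ is abelian and complemented in $L$, and $k>(d-3)e$, or
\item[$\mathrm{(b)}$] $N$ is non-abelian, and $k>|N|^{d-4}$.
\end{enumerate}
\end{Fact}

\begin{proof}
We explain how this follows from the work of Dalla Volta and Lucchini.
By \cite[Thm.~1.4]{DVL}, a smallest quotient of $R$ that needs $d$ generators is of the form $L_k$, with $N$ non-abelian or complemented.
By \cite{LM}, $d(L)\leq\max\{2,d(L/N)\}\leq d-1$.
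So we can apply \cite[Thm.~2.7]{DVL}, which determines the $k$ for which $L_k$ is generated by $d-1$ elements.

If $N$ is abelian, it gives $k>(d-2)e-s$, where $s$ is the dimension of $H^1(L/N,N)$ over $\End_L(N)$, and $s<e$ by \cite[Thm.~A]{AG}.
If $N$ is a product of $n$ copies of a non-abelian simple group $S$, it gives
$$
 k>\frac{P\cdot|N|^{d-1}}{|C_{\Aut(N)}(L/N)|},
$$
where $P$ is the probability that $d-1$ elements generate $L$, given that they generate $L/N$.
Here $P\geq\frac12$ by \cite[Thm.~1.1]{DL},
and the denominator is at most $n|S|^{n-1}|\Aut(S)|$, see the proof of \cite[Lemma 1]{DVL2}.
As $S$ is generated by two elements, this is at most $n|S|^{n+1}\leq|N|^2$.
\end{proof}

\begin{Lemma}\label{lem:crown}
Let $L_k$ be as in Fact \ref{fact:crown}.
Every subgroup $H\leq L_k$ generated by $r$ elements lies in a subgroup of $L_k$ of order $|L/N|\cdot|N|^{m}$,
where $m\leq re$ in case $\mathrm{(a)}$ and $m\leq|N|^r$ in case $\mathrm{(b)}$.
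Moreover, $|L/N|\leq|N|^e$ in case $\mathrm{(a)}$ and $|L/N|\leq|N|^{|N|}$ in case $\mathrm{(b)}$.
\end{Lemma}

\begin{proof}
In case (a), let $\F_q=\End_L(N)$, so that $L_k\cong(N\otimes_{\F_q}\F_q^k)\rtimes L/N$.
The first components of the $r$ generators lie in $N\otimes U$ for a subspace $U\subseteq\F_q^k$ of dimension $m\leq re$,
so $H\leq(N\otimes U)\rtimes L/N$.
Since $N$ is the only minimal normal subgroup of $L$, a complement of $N$ acts faithfully on it, and so $|L/N|\leq q^{e^2}=|N|^e$.

In case (b), the $k$ coordinate projections $H\rightarrow L$ agree modulo $N$, so the number $m$ of distinct ones is at most $|N|^r$.
The elements of $L_k$ that have equal coordinates wherever the projections of $H$ agree form a subgroup isomorphic to $L_m$ that contains $H$.
Finally, $L$ embeds into $\Aut(N)$, which has order at most $|N|^{|N|}$.
\end{proof}

\begin{Proposition}\label{prop:sylow}
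Let $G$ be a profinite group that satisfies $\mathrm{(R}_c\mathrm{)}$ for some $c$, and assume that $U'U^p$ is open for every open subgroup $U$.
Then some finitely generated closed subgroup of $G$ contains a Sylow $p$-subgroup.
\end{Proposition}

\begin{proof}
Let $\Lambda$ and $C$ be given by Lemmas \ref{lem:generic} and \ref{lem:linear}.
Let $\Lambda$ be generated by $r\geq1$ elements, and choose $\gamma\in\mathbb{N}$ with $2^\gamma\geq2Cp^c$.

Let $K_0$ be an open normal subgroup of $G$.
Let $R$ be minimal among the subgroups of $G$ that contain $\Lambda K_0$ and have index prime to $p$.
We claim that $d=d(R/K_0)$ is at most $d_0=\gamma+r+5$.
We can assume that $d\geq3$.
Let $R\rightarrow R/K_0\rightarrow L_k$ be the epimorphism given by Fact \ref{fact:crown}, let $K$ be its kernel,
and apply Lemma \ref{lem:crown} to $H=\Lambda K/K$.
By the lower bounds in Fact \ref{fact:crown}, the claim follows once we know that
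\begin{equation}\label{eq:k}
 k\leq(\gamma+r+1)e\ \mbox{ in case (a)},\qquad k\leq|N|^{\gamma+r+2}\ \mbox{ in case (b)}.
\end{equation}

Suppose first that $p$ does not divide $|N|$.
The subgroup from Lemma \ref{lem:crown} contains $H$ and has index $|N|^{k-m}$ in $L_k$, which is prime to $p$.
The minimality of $R$ forces $k=m$, which gives \eqref{eq:k}.

Suppose now that $p$ divides $|N|$.
Then $R/K\cong L_k$ contains an elementary abelian subgroup of order $p^n$, where $p^n=|N|^k$ in case (a) and $n=k$ in case (b).
By $\mathrm{(R}_c^0\mathrm{)}$ and Lemma \ref{lem:linear},
$$
 p^{n-c}-1\leq d_p(K)\leq C|H|,
$$
so $p^n\leq2^\gamma|H|\leq2^\gamma\cdot|L/N|\cdot|N|^m$.
In case (a) we get $|N|^k\leq2^\gamma|N|^{(r+1)e}$, hence $k\leq\gamma+(r+1)e$.
In case (b) we get $2^k\leq2^\gamma|N|^{|N|+|N|^r}$, hence $k\leq\gamma+2|N|^{r+1}$.
Again \eqref{eq:k} holds, and the claim is proven.

For each $K_0$, consider the set of tuples in $G^{(d_0)}$ whose image in $G/K_0$ generates a subgroup of index prime to $p$.
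These sets are closed, they shrink as $K_0$ shrinks, and by the claim they are non-empty.
By compactness they have a common element.
It generates a closed subgroup of index prime to $p$, and such a subgroup contains a Sylow $p$-subgroup of $G$.
\end{proof}

\section{Absolute Galois groups}
\label{sec:proof}

\noindent
Combining the last two sections we obtain a slightly stronger form of Theorem \ref{thm:main}:

\begin{Theorem}\label{thm:strong}
For every field $F$, the conditions $\mathrm{(C0)}$, $\mathrm{(C1)}$, $\mathrm{(C2)}$ and $\mathrm{(C3)}$ on $G_F$ are equivalent.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:easy} it suffices to derive $\mathrm{(C3)}$ from $\mathrm{(C0)}$.
Every absolute Galois group is isomorphic to that of a field of characteristic zero \cite[Cor.~22.2.3]{Efrat06},
so we can assume that ${\rm char}(F)=0$.
Let $p$ be a prime, and let $F_1$ be obtained from $F$ by adjoining a primitive $2p$-th root of unity.
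By $\mathrm{(C0)}$, $j(E)=d_p(G_E)$ is finite for every finite extension $E$ of $F_1$.
So $G_{F_1}$ satisfies $\mathrm{(R}_c\mathrm{)}$ for some $c$, by Proposition \ref{prop:growth}.
By Proposition \ref{prop:sylow}, a Sylow $p$-subgroup $P_1$ of $G_{F_1}$ lies in a finitely generated closed subgroup.
Since $P_1$ is open in a Sylow $p$-subgroup $P$ of $G_F$, the same holds for $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:projective}]
By the theorem of Lubotzky and van den Dries \cite[23.1.2]{FJ},
every projective profinite group is the absolute Galois group of a pseudo-algebraically closed field.
\end{proof}

In two situations $\mathrm{(C3)}$ yields finite generation outright.

\begin{Corollary}\label{cor:fg}
Let $F$ be a field such that $G_F$ is strongly complete, and let $G$ be the group of a Galois extension of $F$.
Then $G$ is finitely generated in each of the following cases:
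\begin{enumerate}
\item Only finitely many primes divide the order of $G$.
\item $G$ is a Cartesian product of non-abelian finite simple groups.
\end{enumerate}
\end{Corollary}

\begin{proof}
Condition $\mathrm{(C3)}$ passes from $G_F$ to its quotient $G$.
For each prime $p$ let $\Lambda_p\leq G$ be a finitely generated closed subgroup of index prime to $p$.
In case (1), finitely many of the $\Lambda_p$ generate $G$.

In case (2), let $\Lambda_2$ be generated by $r$ elements, and let $R$ be a finite continuous quotient of $G$ with $d=d(R)\geq3$.
The quotient $L_k$ of $R$ given by Fact \ref{fact:crown} is a product of $k$ copies of a non-abelian simple group $N$, and $k>|N|^{d-4}$.
The image of $\Lambda_2$ in $L_k$ has odd index, while $|N|$ is even by the Feit--Thompson theorem.
So Lemma \ref{lem:crown} gives $k\leq|N|^r$. Hence $d\leq r+3$, and $G$ is finitely generated.
\end{proof}

To get examples we follow Fehm and Jahnke \cite[\S4]{FehmJahnke}:
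we take a product of finite perfect groups, pass to its universal Frattini cover, and realize the latter as an absolute Galois group.
Helbig \cite[Thm.~1.2]{Helbig} proved that Frattini covers of small groups are small.
The analogous statement for strong completeness is false:

\begin{Proposition}\label{prop:example}
There is a strongly complete profinite group whose universal Frattini cover is not strongly complete.
There is a pseudo-algebraically closed field whose absolute Galois group is small but not strongly complete.
\end{Proposition}

\begin{proof}
Let $G$ be the Cartesian product in which, for each $n\geq5$, the alternating group $A_n$ occurs $(n!)^n$ times.
It is small and strongly complete, but not finitely generated \cite[\S6]{Nikolov}.
Its universal Frattini cover $\tilde{G}$ is projective \cite[22.6.1]{FJ},
so $\tilde{G}\cong G_F$ for a pseudo-algebraically closed field $F$.
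By Helbig's theorem $G_F$ is small.
Since it has $G$ as a quotient, Corollary \ref{cor:fg}(2) shows that it is not strongly complete.
\end{proof}

\begin{Remark}\label{rem:sharp}
In Theorem \ref{thm:main} one cannot replace $\mathrm{(C3)}$ by finite generation:
the group $\prod_p\Z_p^{(p)}$ satisfies $\mathrm{(C3)}$, is not finitely generated,
and is the absolute Galois group of a field of generalized power series over $\mathbb{C}$.

Theorem \ref{thm:strong} also fails for general profinite groups.
The group $G$ in the last proof satisfies $\mathrm{(C1)}$, but by the proof of Corollary \ref{cor:fg}(2) it does not satisfy $\mathrm{(C3)}$.
An infinite Cartesian power of $A_5$ satisfies $\mathrm{(C0)}$, but it is not small and so does not satisfy $\mathrm{(C1)}$.
\end{Remark}

\section{Restricted ramification}

\noindent
Let $k$ be a number field, $\Sigma$ a finite set of places of $k$, and $k_\Sigma$ the maximal extension of $k$ unramified outside $\Sigma$.
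The group $\Gal(k_\Sigma/k)$ is small, and it is an open problem whether it is always finitely generated, see the introduction of \cite{Segal}.
We do not solve this problem, but Lemma \ref{lem:generic} turns it into a question about the subgroups of finite index.

\begin{Proposition}
Assume that $\Sigma$ contains the archimedean places and all places above some prime $p$.
Then $\Gal(k_\Sigma/k)$ is strongly complete if and only if it is power-open, and this holds if and only if it is finitely generated.
\end{Proposition}

\begin{proof}
By Fact \ref{fact:NS} and Proposition \ref{prop:easy} it suffices to show that $\mathrm{(C0)}$ implies finite generation.
Let $k_1\subseteq k_\Sigma$ be obtained from $k$ by adjoining a primitive $2p$-th root of unity, and let $G=\Gal(k_\Sigma/k_1)$.
Let $S$ be an open subgroup of $G$ with fixed field $M$.
The $p$-th roots of the units of $M$ lie in $k_\Sigma$.
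As $M$ is totally imaginary and contains the $p$-th roots of unity, Dirichlet's unit theorem gives
$$
 d_p(S)\geq\dim_{\F_p}\mathcal{O}_M^\times/(\mathcal{O}_M^\times)^p=\tfrac12[M:\Q]\geq(G:S).
$$
In particular, $G$ satisfies $\mathrm{(R}_0^0\mathrm{)}$.
Let $\Lambda$ and $D$ be given by Lemma \ref{lem:generic}.
Every open subgroup containing $\Lambda$ then has index less than $D$, so $\Lambda$ is itself open.
Hence $G$ is finitely generated, and so is $\Gal(k_\Sigma/k)$.
\end{proof}

\end{document}
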